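# Nowhere trivial automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ via ordinal counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellner and Shelah proved that if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$, then $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism. We give a short, elementary proof. We approximate the automorphism by pairings of $\lambda$, and let a point change its partner only when an ordinal attached to it decreases. Limits of all cofinalities are then given by one pointwise formula.

## 1. Introduction

Throughout, $\lambda$ is strongly inaccessible. A subset of $\lambda$ is *small* if it has size less than $\lambda$, or equivalently if it is bounded. *Almost all* means all outside a small set. We write $X=^*Y$ if $X\triangle Y$ is small, $[X]$ for the class of $X$ modulo small sets, and $f[X]$ for the image of $X$ under $f$.

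An automorphism $\Phi$ of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ is *trivial on* $A\in[\lambda]^\lambda$ if some permutation $f$ of $\lambda$ satisfies $\Phi([B])=[f[B]]$ for all $B\subseteq A$. It is *nowhere trivial* if it is trivial on no such $A$.

**Theorem 1** (Kellner–Shelah [KS]). *If $\lambda$ is inaccessible and $2^\lambda=\lambda^+$, then $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism.*

### Previous work

Under the same hypotheses, a nontrivial automorphism is given by the corrected version of Shelah and Steprāns [SS]. Kellner, Shelah and Tănasie [KST] gave a proof of this weaker statement for measurable $\lambda$. They also showed that it is consistent with $2^\lambda=\lambda^{++}$ that no automorphism is nowhere trivial. Poór and Zhang [PZ] recently forced an involution of $\mathcal P(\lambda)/\mathrm{fin}$ that induces a nowhere trivial automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$.

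To my knowledge, the only previous proof of Theorem 1 is that of [KS]. It approximates $\Phi$ by permutations that cohere along the interval partitions of a tower of clubs. It first bounds "short" chains of approximations, using "good" ordinals. It then introduces a second poset, of initial segments, with several further extension relations. Recursions in that poset give the general limit step and the diagonalization.

### What is new

The contribution of this paper is a simpler proof, given in full in Section 2. We replace the clubs by ordinal counters and the permutations by involutions. This has three effects.

- One formula gives a bound for any chain of size at most $\lambda$: each point follows the approximation that gives it the least counter. Short chains need no separate treatment, and there is no second poset.
- The diagonalization is a single conjugation.
- The resulting map is its own inverse, so surjectivity needs no bookkeeping.

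Three ideas are kept from [KS]: approximating $\Phi$ by permutations committed on at most $\lambda$ sets, obtaining limits by pointwise stabilization, and swapping two points that a given family of fewer than $\lambda$ sets does not separate. Limiting changes by a decreasing ordinal is familiar from the Ershov hierarchy and from learning theory [FS]. No result from these sources is used.

Section 3 is not needed for Theorem 1. It shows that the method also gives the consistency result of [KS], and extends it to singular values of $2^\lambda$.

## 2. Proof of Theorem 1

An *approximation* is a triple $p=(\pi,r,\mathcal F)$ such that:

- $\pi:\lambda\to\lambda$ is an involution without fixed points;
- $r:\lambda\to\lambda$, the *counter*, has small fibres;
- $\mathcal F\subseteq\mathcal P(\lambda)$ and $|\mathcal F|\le\lambda$.

As $\lambda$ is regular, $\{\alpha:r(\alpha)\le i\}$ is small for every $i<\lambda$.

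Put $(\pi',r',\mathcal F')\le(\pi,r,\mathcal F)$ if $\mathcal F'\supseteq\mathcal F$ and the following hold.

**(a)** For almost all $\alpha$, we have $r'(\alpha)\le r(\alpha)$, and if $r'(\alpha)=r(\alpha)$ then $\pi'(\alpha)=\pi(\alpha)$.

**(b)** For each $X\in\mathcal F$, we have $\pi'[X]=^*\pi[X]$. Equivalently, for almost all $\alpha$, $\pi'(\alpha)\in X\iff\pi(\alpha)\in X$.

This relation is reflexive and transitive. Adding a set to $\mathcal F$ gives an approximation below $p$. Approximations exist: let $\pi$ come from any partition of $\lambda$ into pairs, and take $r=\mathrm{id}$ and $\mathcal F=\emptyset$.

**Lemma 2.** *Every nonempty chain of at most $\lambda$ approximations has a lower bound.*

*Proof.* List the chain as $p_i=(\pi_i,r_i,\mathcal F_i)$, $i<\lambda$, in any order and with repetitions allowed. Let $\mathcal F=\bigcup_i\mathcal F_i$, and fix sets $X_l$ with $\mathcal F\subseteq\{X_l:l<\lambda\}$. Choose an increasing sequence of ordinals $\delta_i<\lambda$, $i<\lambda$, such that:

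1. $\pi_j[\delta_i]=\delta_i$ for all $j\le i$;
2. $r_i(\alpha)\ge i$ for all $\alpha\ge\delta_i$;
3. whenever $j,k\le i$ and $p_j\le p_k$, all exceptions to (a) for this pair lie below $\delta_i$, and so do all exceptions to (b) for the sets $X_l\in\mathcal F_k$ with $l\le i$.

This is possible because $\lambda$ is regular and uncountable. Requirements 2 and 3 ask only that $\delta_i$ bound fewer than $\lambda$ small sets, and requirement 1 asks that it be closed under fewer than $\lambda$ involutions.

For $\alpha\ge\delta_0$, let $J(\alpha)=\{i:\delta_i\le\alpha\}$, and let $m(\alpha)$ be an index $i\in J(\alpha)$ for which $r_i(\alpha)$ is least. For $\alpha<\delta_0$, let $m(\alpha)=0$. Define
$$\pi(\alpha)=\pi_{m(\alpha)}(\alpha),\qquad r(\alpha)=r_{m(\alpha)}(\alpha).$$
By requirement 3, (a) holds at $\alpha$ for every pair $p_j\le p_k$ with $j,k\in J(\alpha)$. So the minimality of $r(\alpha)$ gives:
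$$\text{if } j\in J(\alpha)\text{ and }p_j\le p_{m(\alpha)},\text{ then } r_j(\alpha)=r(\alpha)\text{ and }\pi_j(\alpha)=\pi(\alpha).\tag{$*$}$$
We check that $(\pi,r,\mathcal F)$ is the required lower bound.

*The map $\pi$ is an involution without fixed points.* It has no fixed points because no $\pi_i$ does. On $\delta_0$ it agrees with $\pi_0$, which preserves $\delta_0$. Now let $\alpha\ge\delta_0$ and $\beta=\pi(\alpha)$. By requirement 1, $\alpha$ and $\beta$ lie on the same side of $\delta_i$ for every $i\ge m(\alpha)$. In particular both are at least $\delta_{m(\alpha)}$, and so $J(\alpha)=J(\beta)$. Choose $j\in\{m(\alpha),m(\beta)\}$ with $p_j\le p_{m(\alpha)},p_{m(\beta)}$. By $(*)$,
$$\pi(\beta)=\pi_j(\beta)=\pi_j(\pi_j(\alpha))=\alpha.$$

*The map $r$ has small fibres.* By requirement 2, $r(\alpha)\ge m(\alpha)$. Hence $r^{-1}\{\gamma\}\subseteq\bigcup_{i\le\gamma}r_i^{-1}\{\gamma\}$, which is small.

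*We have $(\pi,r,\mathcal F)\le p_k$ for each $k$.* Let $\alpha\ge\delta_k$, and choose $j\in\{k,m(\alpha)\}$ with $p_j\le p_k,p_{m(\alpha)}$. By $(*)$, $\pi$ and $r$ agree with $\pi_j$ and $r_j$ at $\alpha$. Since $j,k\in J(\alpha)$, requirement 3 gives (a) at $\alpha$. It also gives (b) at $\alpha$ for $X_l\in\mathcal F_k$, provided that $\alpha\ge\delta_l$. ∎

**Lemma 3.** *Let $p=(\pi,r,\mathcal F)$ be an approximation and $A\in[\lambda]^\lambda$. Then there are $(\pi',r',\mathcal F)\le p$ and $B\in[A]^\lambda$ with $\pi'[B]\cap\pi[B]=\emptyset$.*

*Proof.* One of the sets $\{\alpha\in A:\alpha<\pi(\alpha)\}$ and $\{\alpha\in A:\alpha>\pi(\alpha)\}$ has size $\lambda$. Shrinking $A$ to that set, we may assume $A\cap\pi[A]=\emptyset$. Let $\{Z_l:l<\lambda\}$ include $X$ and $\pi[X]$ for all $X\in\mathcal F$.

For $i<\lambda$, recursively choose distinct $a_i,b_i\in A$ such that:

- neither has been chosen before;
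- $r>i$ on the set $Q_i=\{a_i,b_i,\pi(a_i),\pi(b_i)\}$;
- $a_i\in Z_l\iff b_i\in Z_l$ for all $l<i$.

The first two demands exclude only a small subset of $A$. The sets $Z_l$, $l<i$, cut the rest of $A$ into at most $2^{|i|}<\lambda$ pieces, so some piece contains two points.

Let $\sigma$ exchange $a_i$ with $b_i$ for every $i$ and fix all other points. The sets $Q_i$ are pairwise disjoint, so we may define
$$\pi'=\sigma\pi\sigma,\qquad r'(\alpha)=\begin{cases}i&\text{if }\alpha\in Q_i,\\ r(\alpha)&\text{if }\alpha\notin\bigcup_iQ_i.\end{cases}$$
As a conjugate of $\pi$, the map $\pi'$ is an involution without fixed points. Each fibre of $r$ gains at most four points, so $r'$ has small fibres.

On $\bigcup_iQ_i$ we have $r'<r$, and elsewhere $r'=r$ and $\pi'=\pi$. This gives (a). The third demand gives $\sigma[Z_l]=^*Z_l$ for every $l$. Hence $\pi'[X]=^*\sigma[\pi[X]]=^*\pi[X]$ for $X\in\mathcal F$, which is (b).

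Finally, $\pi(b_i)\notin A$, so $\pi'(a_i)=\sigma(\pi(b_i))=\pi(b_i)$. Thus $B=\{a_i:i<\lambda\}$ is as required. ∎

*Proof of Theorem 1.* Using $2^\lambda=\lambda^+$, list as $(X_\xi,A_\xi,f_\xi)$, $\xi<\lambda^+$, all triples consisting of a subset of $\lambda$, a member of $[\lambda]^\lambda$ and a permutation of $\lambda$. We construct a descending sequence of approximations $p_\xi=(\pi_\xi,r_\xi,\mathcal F_\xi)$ and sets $B_\xi\subseteq A_\xi$ such that
$$X_\xi,B_\xi\in\mathcal F_\xi\qquad\text{and}\qquad\pi_\xi[B_\xi]\ne^*f_\xi[B_\xi].$$

At stage $\xi$, take a lower bound $(\pi,r,\mathcal F)$ of the earlier approximations by Lemma 2, or any approximation if $\xi=0$. Apply Lemma 3 with $A_\xi$ to get $(\pi',r',\mathcal F)$ and $B_\xi$. The sets $\pi[B_\xi]$ and $\pi'[B_\xi]$ are disjoint and of size $\lambda$, so at least one of them is not almost equal to $f_\xi[B_\xi]$. Take the corresponding approximation and add $X_\xi$ and $B_\xi$ to its family. This is $p_\xi$.

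For every $X\subseteq\lambda$, the class $[\pi_\xi[X]]$ is eventually constant in $\xi$, by (b), and it depends only on $[X]$. Let $\Phi([X])$ be its eventual value.

On any finitely many classes, $\Phi$ agrees with the map induced by a single involution $\pi_\xi$. So $\Phi$ preserves the Boolean operations. Applying the same observation to $[X]$ and $\Phi([X])$ gives $\Phi(\Phi([X]))=[X]$. Hence $\Phi$ is an automorphism. It is nowhere trivial because $\Phi([B_\xi])=[\pi_\xi[B_\xi]]\ne[f_\xi[B_\xi]]$ for every $\xi$. ∎

**Remark.** The proof yields $2^{\lambda^+}$ nowhere trivial involutions, the largest possible number. At the end of each stage, apply Lemma 3 once more, add the new set $B$ to both families, and continue below both approximations. Distinct branches of the resulting binary tree of height $\lambda^+$ give distinct automorphisms.

## 3. A supplement: larger values of $2^\lambda$

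Kellner and Shelah also force a nowhere trivial automorphism together with $2^\lambda=\mu$, for regular $\mu>\lambda^+$, by an iteration of length $\mu$. We use an iteration of length $\lambda^+$, and $\mu$ need not be regular. We assume the basic facts about iterated forcing, as in [Ku].

**Theorem 4.** *Let $\lambda$ be inaccessible and let $\mu$ be an infinite cardinal with $\mu^\lambda=\mu$. Then some ${<}\lambda$-closed, $\lambda^+$-cc poset forces that $2^\lambda=\mu$ and that $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ has a nowhere trivial automorphism.*

The hypothesis $\mu^\lambda=\mu$ is necessary for $2^\lambda=\mu$ to hold in any cardinal-preserving extension.

In this section we drop the requirement $|\mathcal F|\le\lambda$ from the definition of an approximation. All forcings are ${<}\lambda$-closed, so $\lambda$ stays inaccessible, and approximations and their order are absolute. A function $d:\lambda\to\lambda$ *dominates* a model $W$ if for each $g:\lambda\to\lambda$ in $W$ we have $g(i)\le d(i)$ for almost all $i$.

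**Lemma 5.** *A chain $\langle p_i:i<\lambda\rangle\in W$ has a lower bound in any ${<}\lambda$-closed extension of $W$ that contains a function $d$ dominating $W$.*

*Proof.* Repeat the proof of Lemma 2, omitting the list of sets $X_l$ and replacing the clause about (b) in requirement 3 by $\delta_i\ge d(i)$. Only the verification of (b) changes.

Fix $k$ and $X\in\mathcal F_k$. In $W$, choose $g:\lambda\to\lambda$ with $\pi_j[X]\triangle\pi_k[X]\subseteq g(j)$ whenever $p_j\le p_k$. Suppose that $\alpha\ge\delta_k$ lies in $\pi[X]\triangle\pi_k[X]$. As before, $\pi(\alpha)=\pi_j(\alpha)$ for some $j\in J(\alpha)$ with $p_j\le p_k$. Then $d(j)\le\delta_j\le\alpha<g(j)$. Almost all the intervals $[d(j),g(j))$ are empty, so their union is small. ∎

*Proof of Theorem 4.*

**One step.** For an approximation $p=(\pi,r,\mathcal F)$, we define a poset $\mathbb Q(p)$ that adds the pairs of Lemma 3 generically.

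A *stem* is a sequence $\langle(a_i,b_i):i<\ell\rangle$, $\ell<\lambda$, such that the sets $Q_i=\{a_i,b_i,\pi(a_i),\pi(b_i)\}$ are pairwise disjoint four-element subsets of $\lambda$, with $r>i$ on $Q_i$. A *condition* is a triple $(s,\mathcal Z,\mathcal G)$, where $s$ is a stem and $\mathcal Z\subseteq\mathcal P(\lambda)$ and $\mathcal G\subseteq{}^\lambda\lambda$ have size less than $\lambda$. A stronger condition end-extends $s$ and enlarges $\mathcal Z$ and $\mathcal G$. Each of its new pairs must satisfy
$$a_i\in Z\iff b_i\in Z\quad(Z\in\mathcal Z),\qquad a_i\ge g(i)\quad(g\in\mathcal G).$$
Conditions with the same stem are compatible. A descending sequence of length less than $\lambda$ has its coordinatewise union as a lower bound.

Consider a condition with stem of length $i$, a set $A\in[\lambda]^\lambda$ and a permutation $f$, all in the ground model. Since $2^{|\mathcal Z|}<\lambda$, one of the pieces into which $\mathcal Z$ cuts $A$ has size $\lambda$. Choosing $a_i$ and then $b_i$ in that piece, each outside a suitable small set, we extend the condition with $\pi(b_i)\ne f(a_i)$.

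By closure and density, the generic sequence of pairs therefore has length $\lambda$. Define $\sigma,\pi',r'$ from it by the formulas of Lemma 3. The following hold in the extension.

**(I)** The function $i\mapsto a_i$ dominates the ground model, since any ground-model function can be added to $\mathcal G$.

**(II)** $(\pi',r',\mathcal F)\le p$. Indeed, any ground-model set $Z$ can be added to $\mathcal Z$, so $\sigma[Z]=^*Z$, and the verification in Lemma 3 applies.

**(III)** For all ground-model $A$ and $f$ as above, there is $B\in[A]^\lambda$ with $\pi'[B]\cap f[B]=\emptyset$.

To see (III), recall that $\pi'(a_i)=\pi(b_i)$. By density, $\{\alpha\in A:\pi'(\alpha)\ne f(\alpha)\}$ has size $\lambda$. Choose the points of $B$ from this set recursively, avoiding $\beta$, $f^{-1}(\pi'(\beta))$ and $\pi'(f(\beta))$ for every earlier choice $\beta$.

**The iteration.** First add $\mu$ Cohen subsets of $\lambda$. This forcing is ${<}\lambda$-closed and $\lambda^+$-cc, and gives a model $W_0$ of $2^\lambda=\mu$. Fix an approximation $p_*\in W_0$.

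Over $W_0$ we define a ${<}\lambda$-support iteration of length $\lambda^+$, with intermediate models $W_\xi$. Along with it we define names for a descending sequence of approximations $p_\xi\in W_{\xi+1}$ with families $\mathcal F_\xi=\mathcal P(\lambda)\cap W_{\xi+1}$.

- If $\xi=\eta+1$, force over $W_\xi$ with $\mathbb Q(p_\eta)$ and let $p_\xi=(\pi',r',\mathcal F_\xi)$. Then $p_\xi\le p_\eta$ by (II).
- If $\xi$ is zero or a limit, force over $W_\xi$ with $\mathbb Q(p_*)$. By (I) and Lemma 5, the sequence $\langle p_\eta:\eta<\xi\rangle\in W_\xi$ has a lower bound in $W_{\xi+1}$; for $\xi=0$ use $p_*$. Enlarge its family to $\mathcal F_\xi$ to obtain $p_\xi$.

The iteration is ${<}\lambda$-closed. The chain condition follows by the usual $\Delta$-system argument, as in [KS]. Given a condition $q_0$, use closure to choose $q_0\ge q_1\ge\cdots$ so that $q_{n+1}$ decides all the stems of $q_n$. The coordinatewise union is a condition whose stems are given by a sequence in $W_0$. So such conditions are dense. Since $\lambda^{<\lambda}=\lambda$, among any $\lambda^+$ of them there are $\lambda^+$ whose supports form a $\Delta$-system and whose stems agree on its root. These are pairwise compatible.

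Each iterand has size $2^\lambda$ in its own model. Counting nice names, using the chain condition and $\mu^\lambda=\mu$, shows inductively that each stage up to and including $\lambda^+$ has a dense subset of size at most $\mu$ and forces $2^\lambda=\mu$.

By the chain condition, every subset of $\lambda$ in the final model belongs to some $W_\xi$ with $\xi<\lambda^+$, and hence to $\mathcal F_\xi$. So the $p_\xi$ define an automorphism $\Phi$ exactly as in the proof of Theorem 1. Likewise, every pair $(A,f)$ belongs to $W_\xi$ for some successor $\xi<\lambda^+$. By (III), some $B\in[A]^\lambda\cap\mathcal F_\xi$ satisfies $\Phi([B])=[\pi_\xi[B]]\ne[f[B]]$. Hence $\Phi$ is nowhere trivial. ∎
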